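\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rnn}{\mathbb{R}^{2n}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title[Metaplectic dispersive and Strichartz estimates]{A short proof of the dispersive and Strichartz estimates for the metaplectic representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cauli, Nicola and Tabacco proved that the metaplectic representation satisfies a dispersive estimate between the modulation spaces $M^1$ and $M^\infty$, and derived from it a weak-type bound for matrix coefficients and a family of Strichartz estimates. We give short elementary proofs of these three results. The modulus of the ambiguity function is unaffected by time-frequency shifts, and this reduces the dispersive estimate to one centered Gaussian integral. The Strichartz estimates then follow from H\"older's inequality and Schur's test, with no interpolation theory. If Schur's test is replaced by the Kunze--Stein theorem, the same argument yields the optimal range of exponents, which is larger than the original one.
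\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Solutions of the free Schr\"odinger equation spread out as time passes. The dispersive estimate quantifies this at a fixed time, and the Strichartz estimates do so on average over time; see \cite{Tao}. The propagators $e^{it\Delta}$ belong to the metaplectic group $G=Mp(n,\R)$, a group of unitary operators on $L^2(\rn)$ which covers $Sp(n,\R)$ twice. Cauli, Nicola and Tabacco \cite{CNT} discovered that both kinds of estimates have counterparts on the whole of $G$, provided that size is measured in the modulation spaces $M^p$. The purpose of this note is to give simpler proofs of their results.

We write $S\in Sp(n,\R)$ for the projection of $\hS\in G$, and $\lambda_1\geq\ldots\geq\lambda_n\geq1$ for the $n$ largest singular values of $S$. The $M^p$ norms are normalized as in Section \ref{sec2}; a different choice only affects the constants. The basic result of \cite{CNT} is the following, stated here with an explicit constant.

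\begin{theorem}[Dispersive estimate]\label{thm1}
For every $\hS\in G$ and $\psi\in M^1$,
\[
\|\hS\psi\|_{M^\infty}\leq 2^{n/2}(\lambda_1\cdots\lambda_n)^{-1/2}\|\psi\|_{M^1}.
\]
\end{theorem}

The proof in \cite{CNT} starts from Moyal's identity and the symplectic covariance of the Wigner distribution. It then diagonalizes $S$ by symplectic rotations, applies mixed-norm bounds for the Wigner distribution, and shows by a compactness argument that the rotations are uniformly bounded on $M^1$. Cordero, Nicola and Trapasso \cite[Theorem 1.1]{CoNT} later applied the same two identities to individual wave packets. Using the diagonalization and a series of convolution inequalities, they obtained a finer estimate, with off-diagonal decay, which implies Theorem \ref{thm1}. Exponential versions of it, covering Gaussian windows, are proved in \cite{CGPT}.

From these papers we keep Moyal's identity, covariance and the use of wave packets, but we work with the ambiguity function in place of the Wigner distribution. The center of a wave packet then appears only in a phase factor, which is lost on taking absolute values. What remains is the integral of $e^{-(|v|^2+|Sv|^2)/4}$ over $\rnn$. We need no factorization of $S$, no auxiliary function space and no formula for the action of $\hS$. The resulting bound for the overlap of two Gaussians is itself classical: it can be read from the Fock-space kernel of $\hS$ \cite[Chapter 4]{Folland}, and computing such overlaps from ambiguity (or characteristic) functions is customary in quantum optics; cf.\ \cite{PS}.

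Theorem \ref{thm1} has the following consequence, where $G$ carries its Haar measure.

\begin{corollary}[Weak-type estimate for matrix coefficients]\label{cor2}
For every $\varphi_1,\varphi_2\in M^1$,
\[
\|\langle\hS\varphi_1,\varphi_2\rangle\|_{L^{4n,\infty}(G)}\lesssim\|\varphi_1\|_{M^1}\|\varphi_2\|_{M^1}.
\]
\end{corollary}

This is the endpoint form, due to \cite{CNT}, of Howe's $L^{4n+\epsilon}$ estimate \cite{Howe}. Bounds of a different kind, averaged over a maximal compact subgroup, were obtained in \cite{BCNT}.

The third result of \cite{CNT} concerns arbitrary data in $L^2$.

\begin{theorem}[Strichartz estimates]\label{thm3}
Let $2\leq q,r\leq\infty$ satisfy $\frac{4n}{q}+\frac1r\leq\frac12$. Then
\begin{equation}\label{str}
\|\hS\psi\|_{L^q(G;M^r)}\lesssim\|\psi\|_{L^2},\qquad \psi\in L^2(\rn).
\end{equation}
\end{theorem}

The original argument combines complex interpolation of modulation spaces, the $TT^*$ method in vector-valued Lebesgue spaces and the weak-type Young inequality on $G$. We observe that the single pair $(q,r)=(8n,\infty)$ implies all the others, and we treat this pair by the inequalities of Cauchy--Schwarz and H\"older, followed by Schur's test. The first step is the scalar form of $TT^*$ known as the Hal\'asz--Montgomery inequality \cite[Chapter 1]{Montgomery}. The use of a homogeneous weight in the last step is an elementary instance of an idea of Herz \cite{Herz}.

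As a by-product, the proof leads to the exact range of validity of \eqref{str}, which we have not seen recorded elsewhere.

\begin{theorem}[Optimal range]\label{thm4}
Let $2\leq q,r\leq\infty$. Then \eqref{str} holds if and only if $q=\infty$ or $\frac{2n}{q}+\frac1r<\frac12$.
\end{theorem}

This supplement relies on Cowling's Kunze--Stein theorem \cite{Cowling}, which plays no role in the proofs of the first three results.

Section \ref{sec2} fixes the notation and lists the textbook facts we use. Theorem \ref{thm1}, Corollary \ref{cor2} and Theorem \ref{thm3} are proved in Section \ref{sec3}. Sharpness and Theorem \ref{thm4} are the subject of Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
The inner product $\langle\cdot,\cdot\rangle$ of $L^2(\rn)$ is conjugate-linear in its second entry. Constants implicit in $\lesssim$ and $\asymp$ may depend on $n$, on the exponents and on the normalization of Haar measure. On $\rnn$ we use the measure $d\mu(z)=(2\pi)^{-n}dz$. We recall that $\|f\|_{L^{p,\infty}}=\sup_{\tau>0}\tau\,({\rm meas}\{|f|\geq\tau\})^{1/p}$.

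\subsection{The symplectic group}
Let $J(x,\xi)=(\xi,-x)$, so that $Sp(n,\R)$ is defined by the equation $S^TJS=J$. A symplectic matrix has determinant $1$, and its singular values are $\lambda_1^{\pm1},\ldots,\lambda_n^{\pm1}$. The orthogonal symplectic matrices form the unitary group of $\mathbb{C}^n\simeq\rnn$, and hence act transitively on the unit sphere.

All our estimates are governed by the function
\[
h(S)=\det\Big(\frac{I+S^TS}{2}\Big)^{-1/4}=\prod_{j=1}^n\Big(\frac{\lambda_j+\lambda_j^{-1}}{2}\Big)^{-1/2},
\]
which we also regard as a function on $G$. Clearly $h(S^{-1})=h(S)\leq1$ and
\begin{equation}\label{hsize}
(\lambda_1\cdots\lambda_n)^{-1/2}\leq h(S)\leq2^{n/2}(\lambda_1\cdots\lambda_n)^{-1/2}.
\end{equation}

\subsection{The metaplectic group}
For $z=(x,\xi)\in\rnn$, the time-frequency shift $\rho(z)$ is the unitary operator
\[
\rho(z)f(y)=e^{i\xi\cdot(y-x/2)}f(y-x).
\]
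The group $G$ acts on $L^2(\rn)$ unitarily and strongly continuously, and
\begin{equation}\label{cov}
\rho(v)\rho(z)=e^{iJv\cdot z}\rho(z)\rho(v),\qquad \hS\rho(v)\hS^{-1}=\rho(Sv).
\end{equation}
The first relation is immediate, and the second is the property that characterizes $\hS$ up to a phase; see \cite{deGosson,Folland}.

The Haar measure $d\hS$ is both left and right invariant, and projects to a Haar measure on $Sp(n,\R)$. For measurable $f\geq0$, integration in polar coordinates \cite[Chapter I, Theorem 5.8]{Helgason} takes the form
\begin{equation}\label{haar}
\int_G f(\lambda_1,\ldots,\lambda_n)\,d\hS=c\int_{t_1\geq\ldots\geq t_n\geq0}f(e^{t_1},\ldots,e^{t_n})\,\delta(t)\,dt,
\end{equation}
where $c>0$ and $\delta(t)=\prod_{i<j}\sinh(t_i-t_j)\prod_{i\leq j}\sinh(t_i+t_j)$. This formula is not needed for Theorem \ref{thm1}.

\subsection{Modulation spaces}
Let $g(y)=\pi^{-n/4}e^{-|y|^2/2}$ and $g_z=\rho(z)g$. For $1\leq p\leq\infty$, the space $M^p$ consists of the tempered distributions $f$ for which
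\[
\|f\|_{M^p}=\|\langle f,g_z\rangle\|_{L^p(d\mu(z))}
\]
is finite. Replacing $g$ by another nonzero Schwartz function gives an equivalent norm, and $\mathcal{S}(\rn)\subset M^1\subset L^2(\rn)$; see \cite[Chapters 11 and 12]{Grochenig}.

Plancherel's theorem in $\xi$, followed by integration in $x$, gives Moyal's identity for functions in $L^2(\rn)$:
\begin{equation}\label{moyal}
\int_{\rnn}\langle f_1,\rho(z)\varphi_1\rangle\overline{\langle f_2,\rho(z)\varphi_2\rangle}\,d\mu(z)=\langle f_1,f_2\rangle\overline{\langle\varphi_1,\varphi_2\rangle}.
\end{equation}
Choosing $\varphi_1=\varphi_2=g$, we see that $\|f\|_{M^2}=\|f\|_{L^2}$ and
\begin{equation}\label{dual}
|\langle f_1,f_2\rangle|\leq\|f_1\|_{M^1}\|f_2\|_{M^\infty}.
\end{equation}
Also $\|f\|_{M^\infty}\leq\|f\|_{L^2}$, because each $g_z$ is a unit vector.

\subsection{The ambiguity function}
The ambiguity function of $f\in L^2(\rn)$ is $Af(v)=\langle f,\rho(v)f\rangle$. For the Gaussian, a direct computation gives $Ag(v)=e^{-|v|^2/4}$. Choosing $\varphi_j=f_j$ in \eqref{moyal}, we get
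\begin{equation}\label{amb1}
|\langle f_1,f_2\rangle|^2=\int_{\rnn}Af_1\,\overline{Af_2}\,d\mu,
\end{equation}
while \eqref{cov} gives
\begin{equation}\label{amb2}
A(\rho(z)f)(v)=e^{-iJv\cdot z}Af(v),\qquad A(\hS f)(v)=Af(S^{-1}v).
\end{equation}

\section{Proof of the main results}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{amb2}, $|A(\hS g_z)(v)|=e^{-|S^{-1}v|^2/4}$ and $|Ag_w(v)|=e^{-|v|^2/4}$, whatever $z,w\in\rnn$ are. Hence \eqref{amb1} and the substitution $v\mapsto Sv$ give
\begin{equation}\label{key}
|\langle\hS g_z,g_w\rangle|^2\leq\int_{\rnn}e^{-(I+S^TS)v\cdot v/4}\,d\mu(v)=h(S)^2.
\end{equation}
In other words, $\|\hS^{-1}g_w\|_{M^\infty}\leq h(S)$ for every $w$. By \eqref{dual},
\begin{equation}\label{disp}
\|\hS\psi\|_{M^\infty}=\sup_w|\langle\psi,\hS^{-1}g_w\rangle|\leq h(S)\|\psi\|_{M^1},
\end{equation}
and the theorem follows from \eqref{hsize}.
\end{proof}

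For Corollary \ref{cor2} we need the size of the level sets of $h$. The computation is that of \cite{CNT}, shortened by a change of variable.

\begin{proposition}\label{pro5}
We have $h\in L^{4n,\infty}(G)$, and $h\in L^p(G)$ for every $p>4n$.
\end{proposition}

\begin{proof}
Put $\sigma=t_1+\ldots+t_n$. On the domain of integration in \eqref{haar},
\[
\delta(t)\leq\prod_{j=1}^ne^{2(n+1-j)t_j}=e^{2n\sigma}\prod_{j=2}^ne^{-2(j-1)t_j}.
\]
Integrating in the variables $\sigma,t_2,\ldots,t_n$, we find for all $R>0$ that
\[
{\rm meas}\{\lambda_1\cdots\lambda_n\leq R\}\lesssim\int_{-\infty}^{\log R}e^{2n\sigma}d\sigma\leq R^{2n}.
\]
By \eqref{hsize}, the choice $R=2^n\tau^{-2}$ gives ${\rm meas}\{h\geq\tau\}\lesssim\tau^{-4n}$. This is the first assertion, and it implies the second because $h\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By \eqref{dual} and \eqref{disp},
\[
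|\langle\hS\varphi_1,\varphi_2\rangle|\leq h(S)\|\varphi_1\|_{M^1}\|\varphi_2\|_{M^1},
\]
and Proposition \ref{pro5} applies.
\end{proof}

The Strichartz estimates rest on the following consequence of \eqref{key}.

\begin{proposition}\label{pro6}
Let $\|\psi\|_{L^2}=1$ and $u(\hS)=\|\hS\psi\|_{M^\infty}$. If $s>1$ and $B\subset G$ is compact, then $F=u^s\chi_B$ satisfies
\begin{equation}\label{self}
\|F\|_{L^2(G)}^4\leq\iint_{G\times G}h(ST^{-1})^sF(\hS)F(\hT)\,d\hS\,d\hT.
\end{equation}
\end{proposition}

\begin{proof}
Take finitely many $\hS_j\in G$, $z_j\in\rnn$ and $c_j\geq0$. Let $e_j$ be a unimodular multiple of $\hS_j^{-1}g_{z_j}$ such that $\langle\psi,e_j\rangle\geq0$. The Cauchy--Schwarz inequality and \eqref{key} give
\[
\Big(\sum_jc_j|\langle\hS_j\psi,g_{z_j}\rangle|\Big)^2\leq\Big\|\sum_jc_je_j\Big\|_{L^2}^2\leq\sum_{j,k}c_jc_k\,h(S_jS_k^{-1}).
\]
Taking the supremum over the $z_j$, we obtain
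\[
\Big(\int u\,d\nu\Big)^2\leq\iint h(ST^{-1})\,d\nu(\hS)\,d\nu(\hT)
\]
for every positive measure $\nu$ with finite support. The function $h$ is continuous, and so is $u$, since $|u(\hS)-u(\hT)|\leq\|\hS\psi-\hT\psi\|_{L^2}$. Passing to the limit in Riemann sums, we may therefore take $d\nu=u^{2s-1}\chi_B\,d\hS$.

Write $P=u(\hS)u(\hT)$ and $N=\|F\|_{L^2}^4=\iint_{B\times B}P^{2s}$. By H\"older's inequality,
\[
N\leq\iint_{B\times B}h(ST^{-1})P\cdot P^{2s-2}\leq\Big(\iint_{B\times B}h(ST^{-1})^sP^s\Big)^{1/s}N^{1-1/s}.
\]
As $N<\infty$, this gives \eqref{self}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\|\psi\|_{L^2}=1$ and let $u$ be as above. Since $\|\hS\psi\|_{M^2}=1$, we have
\begin{equation}\label{reduce}
\|\hS\psi\|_{M^r}\leq u(\hS)^{1-2/r}\leq1.
\end{equation}
This settles the case $q=\infty$. For $q<\infty$ the hypothesis says that $q(1-2/r)\geq8n$, so it suffices to bound $\int_Gu^{8n}$.

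Put $H=h^{4n}$. We claim that, for some finite constant $C$,
\begin{equation}\label{eigen}
\int_GH(S)\,|Sv|^{-1/2}\,d\hS=C|v|^{-1/2},\qquad v\in\rnn\setminus\{0\}.
\end{equation}
The left-hand side is homogeneous of degree $-1/2$ in $v$ and invariant under orthogonal symplectic matrices, so only the finiteness of $C$ is in question. We have $|Sv|\geq\lambda_1|v\cdot e|$, where $e$ is a unit eigenvector of $S^TS$ with eigenvalue $\lambda_1^2$. The mean of $|v\cdot e|^{-1/2}$ over the sphere $|v|=1$ is finite and independent of $e$, and $\lambda_1^{-1/2}\leq h(S)^{1/n}$ by \eqref{hsize}. Averaging \eqref{eigen} over the sphere thus gives $C\lesssim\int_Gh^{4n+1/n}$, which is finite by Proposition \ref{pro5}.

Now fix $v\neq0$ and set $m(S)=|Sv|^{-1/2}$. Right invariance and \eqref{eigen}, applied to $Tv$, give $\int_GH(ST^{-1})m(S)\,d\hS=Cm(T)$. We take $s=4n$ in \eqref{self} and use
\[
2F(\hS)F(\hT)\leq F(\hT)^2\frac{m(S)}{m(T)}+F(\hS)^2\frac{m(T)}{m(S)}.
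\]
Since $H(ST^{-1})$ is symmetric in $S$ and $T$, we obtain
\[
\|F\|_{L^2}^4\leq\iint_{G\times G}H(ST^{-1})\frac{m(S)}{m(T)}F(\hT)^2\,d\hS\,d\hT=C\|F\|_{L^2}^2.
\]
Thus $\int_Bu^{8n}=\|F\|_{L^2}^2\leq C$ for every compact $B\subset G$, as required.
\end{proof}

\section{Concluding remarks}\label{sec4}

\subsection{Sharpness of the decay}
Lower bounds come from the same Gaussian integral, if we keep the phase. By \eqref{amb1} and \eqref{amb2},
\[
|\langle\hS g,g_w\rangle|^2=\int_{\rnn}e^{-(|S^{-1}v|^2+|v|^2)/4}e^{iJv\cdot w}\,d\mu(v)=h(S)^2e^{-Q(w)},
\]
where $Q$ is a positive definite quadratic form depending on $S$. Since $\|\hS g\|_{M^2}=1$, we have $\int e^{-Q}d\mu=h(S)^{-2}$, and by scaling $\int e^{-rQ/2}d\mu=(2/r)^nh(S)^{-2}$ for $0<r<\infty$. Consequently
\begin{equation}\label{gauss}
|\langle\hS g,g\rangle|=h(S),\qquad\|\hS g\|_{M^r}\asymp h(S)^{1-2/r},\quad2\leq r\leq\infty.
\end{equation}
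In particular, Theorem \ref{thm1} gives the norm of every $\hS:M^1\to M^\infty$ up to a factor depending only on $n$.

Next, restrict $t_2,\ldots,t_n$ in \eqref{haar} to a small closed box on which $t_2>\ldots>t_n>0$ (there is no restriction if $n=1$). For large $t_1$ we then have $\delta(t)\asymp e^{2nt_1}$ and $h\asymp e^{-t_1/2}$, so that
\begin{equation}\label{diverge}
\int_Gh^p\,d\hS=\infty,\qquad0\leq p\leq4n.
\end{equation}
With \eqref{gauss}, this recovers Howe's observation \cite{Howe} that the matrix coefficients need not belong to $L^{4n}(G)$.

\subsection{The optimal range of exponents}
In the proof of Theorem \ref{thm3}, the weight $m$ served only to show that convolution with $h^{4n}$ is bounded on $L^2(G)$. Smaller powers of $h$ are covered by the following theorem of Cowling \cite{Cowling}: if $G$ is a connected semisimple Lie group with finite center, as $Mp(n,\R)$ is, and $1\leq a<2$, then
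\begin{equation}\label{KS}
\|f*F\|_{L^2(G)}\leq C_a\|f\|_{L^a(G)}\|F\|_{L^2(G)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm4}]
By \eqref{reduce} we may assume that $q<\infty$. Put $p=q(1-2/r)$, so that the condition in the statement reads $p>4n$. It is necessary, by \eqref{gauss} and \eqref{diverge}.

Conversely, let $p>4n$ and $s=p/2$. Choose $a\in[1,2)$ with $as>4n$. Then $h^s\in L^a(G)$ by Proposition \ref{pro5}. In the notation of Proposition \ref{pro6}, \eqref{self} and \eqref{KS} give
\[
\|F\|_{L^2}^4\leq\int_G(h^s*F)\,F\,d\hS\leq C_a\|h^s\|_{L^a}\|F\|_{L^2}^2.
\]
As $B$ is arbitrary, $\int_Gu^p\leq C_a\|h^s\|_{L^a}$, and \eqref{str} follows from \eqref{reduce}.
\end{proof}

For individual matrix coefficients on groups satisfying \eqref{KS}, it is known that $L^{p+\epsilon}$ integrability, $p\geq2$, passes from a cyclic vector to all vectors; see \cite{SW}, and \cite{Liang} for recent work on this question. The case $r=\infty$ of Theorem \ref{thm4} shows that for the metaplectic representation the exponent $4n+\epsilon$ survives even after taking the supremum over all the wave packets $g_z$.

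\end{document}
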